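\documentclass[reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Unconditional uniqueness from one linear equation]{Unconditional Uniqueness for the Nonlinear Schr\"odinger Equation from One Linear Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Herr and Sohinger on unconditional uniqueness for the cubic nonlinear Schr\"odinger equation on admissible domains.

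The nonlinearity of any mild solution satisfies a linear Volterra equation. The operator in this equation is a contraction in two norms, and the Neumann series shows that the nonlinearity is more regular than one knows a priori. Uniqueness follows by subtraction. The argument uses no hierarchy, no normal form expansion, and no previously constructed solution or flow.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

We study the \emph{cubic nonlinear Schr\"odinger equation (NLS)}
\begin{equation}\label{NLS}
\begin{cases}
i\partial_t\phi+\Delta\phi=|\phi|^2\phi\\
\phi\big|_{t=0}=\phi_0\in H^s
\end{cases}
\end{equation}
on a compact $d$-dimensional domain. For $s<d/2$, a fixed point argument produces a solution in an auxiliary space, but it does not exclude other solutions which are merely bounded in $H^s$. Herr and Sohinger \cite{HS} excluded them on every domain where three trilinear estimates hold. Their proof passes through the infinite Gross--Pitaevskii hierarchy. We show that the hierarchy can be replaced by a single linear equation.

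\subsection{Setup of the problem and main result}\label{subsec:setup}

Let $\D$ be a smooth compact Riemannian manifold of dimension $d$ without boundary, for instance a rectangular torus. For $N\in\{1,2,4,\dots\}$ let $P_N$ be the spectral projection of $1+\sqrt{-\Delta}$ onto $[N,2N)$, and let $P_{\le N}:=\sum_{N'\le N}P_{N'}$. These operators have finite rank, and their ranges consist of smooth functions. We norm the Sobolev space $H^\sigma$ and the Besov space $B^\sigma:=B^\sigma_{2,1}$ by
\[
\|f\|_{H^\sigma}:=\Big(\sum_N N^{2\sigma}\|P_Nf\|_{L^2}^2\Big)^{1/2},
\qquad
\|f\|_{B^\sigma}:=\sum_N N^{\sigma}\|P_Nf\|_{L^2}.
\]
On each of these spaces $e^{it\Delta}$ is an isometry, $P_{\le N}$ has norm at most one, and $P_{\le N}f\to f$. Moreover $H^s\hookrightarrow B^\zeta$ for $\zeta<s$. The next two definitions are taken from \cite{HS}.

\begin{definition}[Mild solution]\label{def:mild}
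A function $\phi\in L^\infty([-T,T];H^s)\cap L^3([-T,T]\times\D)$ is a mild solution of \eqref{NLS} in $H^s$ if $\sup_{|t|\le T}\|\phi(t)\|_{H^s}<\infty$ and, for all $|t|\le T$, we have $\|\phi(t)\|_{L^2}=\|\phi_0\|_{L^2}$ and
\begin{equation}\label{duhamel}
\phi(t)=e^{it\Delta}\phi_0-i\int_0^te^{i(t-\tau)\Delta}\big(|\phi|^2\phi\big)(\tau)\,d\tau .
\end{equation}
The integral is taken in a Sobolev space of negative order.
\end{definition}

\begin{definition}[Admissible domain]\label{def:adm}
The domain $\D$ is admissible, with parameters $\zeta_0,\alpha_0,\epsilon>0$, if the following holds whenever $0\le\eta\le\zeta_0$, $\zeta>\zeta_0$ and $\alpha>\alpha_0$. For $T\in[0,1]$, and with each $u_j$ equal to $e^{it\Delta}f_j$ or to its complex conjugate,
\begin{align}
\|u_1u_2u_3\|_{L^1([-T,T];B^{-\eta})}&\lesssim T^\epsilon\|f_1\|_{B^{-\eta}}\|f_2\|_{B^\zeta}\|f_3\|_{B^\zeta},\label{A1}\\
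\|u_1u_2u_3\|_{L^1([-T,T];B^{\zeta})}&\lesssim T^\epsilon\|f_1\|_{B^{\zeta}}\|f_2\|_{B^\zeta}\|f_3\|_{B^\zeta},\label{A2}\\
\|f_1f_2f_3\|_{B^{-\zeta_0}}&\lesssim\|f_1\|_{H^\alpha}\|f_2\|_{H^\alpha}\|f_3\|_{H^\alpha}.\label{A3}
\end{align}
We then put $s_0:=\max\{\zeta_0,\alpha_0,d/4\}$.
\end{definition}

\begin{remark}\label{rmk:bars}
In \cite{HS} the estimates \eqref{A1} and \eqref{A2} are printed without conjugation bars. They are applied there to the products generated by $|\phi|^2\phi$, which have a conjugated factor, and their verification on tori is insensitive to conjugation. Definition~\ref{def:adm} spells out this convention. Appendix~\ref{app} shows that the theorem also holds without it.
\end{remark}

The result that we prove is \cite[Theorem~1.5]{HS}, with the time intervals made explicit.

\begin{theorem}[Unconditional uniqueness for admissible domains]\label{main}
Let $\D$ be admissible, let $s>s_0$, and let $\phi_0\in H^s$.
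\begin{itemize}
\item[(i)] For every $T>0$, \eqref{NLS} has at most one mild solution in $H^s$ on $[-T,T]$.
\item[(ii)] Such a solution exists if $T$ is small enough in terms of $\|\phi_0\|_{H^s}$.
\end{itemize}
\end{theorem}

Part (i) is what is proved in \cite{HS}. The existence part (ii) is routine. It is not written out there, and we include it so that the whole statement is covered.

Here is the idea for (i). In terms of $U=e^{-it\Delta}\phi$, the NLS reads $U'(t)=\cN_t(U(t))$, where $\cN_t$ is a cubic polynomial map. Put $G:=U'$, fix $t$, and apply the fundamental theorem of calculus to $\tau\mapsto\cN_t(U(\tau))$. This gives
\begin{equation}\label{idea}
G(t)=\cN_t(\phi_0)+\int_0^tD\cN_t(U(\tau))\,G(\tau)\,d\tau .
\end{equation}
For a given $U$, this is a \emph{linear} equation for $G$. For fixed $\tau$, the integrand is built from products of three free waves in the variable $t$, so Definition~\ref{def:adm} applies to it directly. The integral operator is therefore a contraction on $L^1_tB^{-\zeta_0}$, which contains $G$, and on $L^1_tB^\zeta$, which contains the first term. Hence $G\in L^1_tB^\zeta$, and in that class uniqueness is immediate.

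\begin{remark}
The proof of (i) does not use conservation of the $L^2$ norm, and it is unchanged if the nonlinearity is multiplied by any complex constant. Combined with the admissibility of rectangular tori \cite[Proposition~3.1]{HS}, which we do not revisit, the theorem gives uniqueness on these tori for $s>\frac7{12}$ if $d=2$, for $s>\frac45$ if $d=3$, and for $s>\frac d2-1$ if $d\ge4$.
\end{remark}

\subsection{Previously known results}\label{subsec:prev}

The question goes back to Kato \cite{Kato}, who treated it on $\R^d$. On compact domains the Strichartz estimates lose derivatives, and three other methods have been developed.

The first is an infinite normal form reduction, used on the circle by Guo, Kwon and Oh \cite{GKO} and on square tori of higher dimension by Kishimoto \cite{Kis}. The second is the Gross--Pitaevskii hierarchy. The proof of Theorem~\ref{main}(i) in \cite{HS} expands the hierarchy to all orders, groups the terms by the boardgame argument of \cite{KM}, estimates them with the tree analysis of \cite{CHPS}, and finally recovers the phase of the solution. Chen and Holmer \cite{CH} used the hierarchy at the critical regularity on $\T^4$.

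The third method is the most recent and the closest to ours. Luo and Zheng \cite{LZ}, in $H^{1/2}(\T^3)$, and Chen, Holmer and Shen \cite{CHS}, for the energy-critical equations on $\T^3$ and $\T^4$, also avoid infinite expansions. They construct the flow $\Phi_t$ of strong solutions, prove that it is stable in a Sobolev norm of negative order, and deduce that $\Phi_{t-\tau}(\phi(\tau))$ is independent of $\tau$. These are results at critical regularity, which we do not recover. Their method can be adapted to Theorem~\ref{main}, as Appendix~\ref{app} shows, but it rests on the local existence theory and on the stability of the flow. The proof in Section~\ref{sec:unique} needs neither. It works with the given solutions alone.

Differentiating the nonlinearity in the interaction representation is the basic step of differentiation by parts \cite{BIT} and of the expansions in \cite{GKO,HS,Kis}. In those expansions one substitutes the equation for $U'$, which raises the degree. Our observation is that, if $U'$ is kept as the unknown, the first step already closes. Gaining regularity from a contraction in two norms is a classical device. It is applied to a different operator in \cite[Proposition~3.1]{LZ}.

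\subsection{Organization of the paper}\label{subsec:orga}

Section~\ref{sec:unique} contains the complete proof of uniqueness. Section~\ref{sec:exist}, which is independent of it, proves existence. Appendix~\ref{app} concerns Remark~\ref{rmk:bars} only and is not used elsewhere. Throughout, we fix $s>s_0$ and $\zeta\in(\zeta_0,s)$. Since $s>d/4$, we have $H^s\hookrightarrow L^4$, so products of three functions in $H^s$ are defined pointwise.

\section{The Volterra equation}\label{sec:unique}

In this section $X:=B^\zeta$ and $Y:=B^{-\zeta_0}$, so that $H^s\hookrightarrow X\hookrightarrow Y$. We take $0<T\le1$ and write $L^pE$ for $L^p([0,T];E)$.

\subsection{Definition of the operator}

With $u_j=e^{it\Delta}f_j$, put
\[
M_t(f_1,f_2,f_3):=-\tfrac i3\,e^{-it\Delta}\big(\overline{u_1}u_2u_3+u_1\overline{u_2}u_3+u_1u_2\overline{u_3}\big).
\]
This expression is symmetric and trilinear over $\R$. We write $M(f_1,f_2,f_3)$ for the resulting function of $t$. By \eqref{A1} with $\eta=\zeta_0$ and by \eqref{A2}, there is a constant $C$ such that
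\begin{equation}\label{M}
\|M(f,g,h)\|_{L^1E}\le CT^\epsilon\|f\|_X\|g\|_X\|h\|_E
\qquad\text{for }E=X\text{ and for }E=Y.
\end{equation}
Thus $M$ extends by density to a bounded trilinear map $X\times X\times E\to L^1E$, and the two extensions agree on $X\times X\times X$.

For $V,W\in L^\infty X$ and $F\in L^1E$ we define
\begin{equation}\label{K}
\big(K[V,W]F\big)(t):=3\int_0^tM_t\big(V(\tau),W(\tau),F(\tau)\big)\,d\tau .
\end{equation}
Precisely, $K[V,W]F$ is the Bochner integral over $\tau\in[0,T]$ of the $L^1E$-valued function $3\cdot\mathbf 1_{[\tau,T]}\,M(V(\tau),W(\tau),F(\tau))$. Applying \eqref{M} for each $\tau$ gives
\begin{equation}\label{Kbound}
\|K[V,W]F\|_{L^1E}\le3CT^\epsilon\|V\|_{L^\infty X}\|W\|_{L^\infty X}\|F\|_{L^1E},
\qquad E\in\{X,Y\}.
\end{equation}

\subsection{The nonlinearity of a mild solution}

Given a mild solution $\phi$, set
\[
U(t):=e^{-it\Delta}\phi(t),\qquad
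G(t):=M_t\big(U(t),U(t),U(t)\big)=-ie^{-it\Delta}\big(|\phi|^2\phi\big)(t).
\]
By \eqref{A3} with $\alpha=s$ we have $G\in L^\infty Y$, and \eqref{duhamel} becomes
\begin{equation}\label{UG}
U(t)=\phi_0+\int_0^tG(\tau)\,d\tau .
\end{equation}

\begin{lemma}\label{lem:volterra}
With $G_0:=M(\phi_0,\phi_0,\phi_0)$, the following identity holds in $L^1Y$:
\begin{equation}\label{volterra}
G=G_0+K[U,U]G .
\end{equation}
\end{lemma}

\begin{proof}
Let $U_N:=P_{\le N}U$. By \eqref{UG}, this is an absolutely continuous curve in a finite-dimensional space of smooth functions, and $U_N'=P_{\le N}G$. For fixed $t$, the product rule in $\tau$ and the symmetry of $M_t$ give
\begin{multline*}
M_t\big(U_N(t),U_N(t),U_N(t)\big)=M_t\big(U_N(0),U_N(0),U_N(0)\big)\\
+3\int_0^tM_t\big(U_N(\tau),U_N(\tau),P_{\le N}G(\tau)\big)\,d\tau .
\end{multline*}
Let $N\to\infty$. For every $\tau$ we have $U_N(\tau)\to U(\tau)$ in $H^s$ and $P_{\le N}G(\tau)\to G(\tau)$ in $Y$, with bounds uniform in $N$ and $\tau$. By \eqref{A3} and dominated convergence in $t$, the left side tends to $G$ in $L^1Y$. By \eqref{M} with $E=Y$ and dominated convergence in $\tau$, the right side tends to $G_0+K[U,U]G$ in $L^1Y$.
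\end{proof}

\subsection{The uniqueness analysis: Proof of Theorem \ref{main}(i)}

The main point is the following gain of regularity.

\begin{proposition}\label{prop:reg}
Suppose that $\|U(t)\|_X\le R$ on $[0,T]$ and that
\begin{equation}\label{small}
6CT^\epsilon R^2\le1 .
\end{equation}
Then $G\in L^1X$ and $\|G\|_{L^1X}\le R/3$.
\end{proposition}

\begin{proof}
By \eqref{Kbound} and \eqref{small}, the operator $K:=K[U,U]$ has norm at most $\frac12$ on both $L^1X$ and $L^1Y$. Since $G\in L^1Y$, equation \eqref{volterra} implies $G=\sum_{n\ge0}K^nG_0$ in $L^1Y$. By \eqref{M}, $\|G_0\|_{L^1X}\le CT^\epsilon R^3\le R/6$. Hence the series converges in $L^1X$, and its sum has norm at most $R/3$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(i)]
Let $\phi,\psi$ be mild solutions on $[-T_0,T_0]$ with the same data. Let $R$ bound their $X$ norms on this interval, and choose $T\le\min\{1,T_0\}$ satisfying \eqref{small}. Denote by $(U,G)$ and $(V,F)$ the pairs associated with $\phi$ and $\psi$.

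By Proposition~\ref{prop:reg}, $\delta:=\|G-F\|_{L^1X}$ is finite. By \eqref{UG}, $\|U-V\|_{L^\infty X}\le\delta$. Subtracting the two equations \eqref{volterra} and using the symmetry of $M$, we get
\[
G-F=K[U,U](G-F)+K[U-V,U+V]F .
\]
Now \eqref{Kbound} with $E=X$, Proposition~\ref{prop:reg} and \eqref{small} yield
\[
\delta\le3CT^\epsilon R^2\,\delta+3CT^\epsilon\cdot\delta\cdot2R\cdot\tfrac R3\le\tfrac56\,\delta .
\]
Thus $\delta=0$, and $\phi=\psi$ on $[0,T]$. Condition \eqref{small} involves only $T$ and $R$, so finitely many such steps cover $[0,T_0]$. Negative times follow from the symmetry $\phi(t)\mapsto\overline{\phi(-t)}$.
\end{proof}

\section{Local existence and the proof of Theorem \ref{main}(ii)}\label{sec:exist}

This is a standard contraction argument, in the spirit of \cite{BGT}. Some dyadic bookkeeping is needed because the hypotheses are stated in Besov spaces, while the solution must remain in $H^s$.

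Let $I$ be a compact interval of length at most $2T$, where $T\le1$. In this section $L^pE$ means $L^p(I;E)$. Put $\cL:=i\partial_t+\Delta$ and
\begin{gather*}
a_N(u):=\|P_Nu\|_{L^\infty L^2}+\|\cL P_Nu\|_{L^1L^2},\\
\|u\|_{\cS}^2:=\sum_NN^{2s}a_N(u)^2,\qquad
\|F\|_{\cZ}^2:=\sum_NN^{2s}\|P_NF\|_{L^1L^2}^2 .
\end{gather*}
Let $\cS$ be the Banach space of all $u\in C(I;H^s)$ such that every $P_Nu$ is absolutely continuous and $\|u\|_\cS<\infty$. We have $\|u\|_{L^\infty H^s}\le\|u\|_\cS$ and $\cZ\hookrightarrow L^1L^2$. Given $t_0\in I$, $f\in H^s$ and $F\in\cZ$, Duhamel's formula shows that the solution of $\cL u=F$, $u(t_0)=f$ lies in $\cS$, with
\begin{equation}\label{linear}
\|u\|_\cS\le\|f\|_{H^s}+2\|F\|_\cZ .
\end{equation}

\begin{lemma}\label{lem:tri}
Let $\theta:=\min\{\epsilon,1\}$. There is a constant $C_1$ such that, for $u_j\in\cS$ and $\tilde u_j\in\{u_j,\overline{u_j}\}$,
\[
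\|\tilde u_1\tilde u_2\tilde u_3\|_\cZ\le C_1T^\theta\|u_1\|_\cS\|u_2\|_\cS\|u_3\|_\cS .
\]
\end{lemma}

\begin{proof}
The series $\sum_NP_Nu_j$ converge in $C(I;L^4)$, so we may expand the product into the pieces $p:=\prod_jP_{N_j}\tilde u_j$. By symmetry it suffices to sum those with $N_1\ge N_2,N_3$. Write $a:=\prod_ja_{N_j}(u_j)$.

For $t_0\in I$, Duhamel's formula gives the pointwise bound
\[
|P_Nu(t)|\le\big|e^{i(t-t_0)\Delta}P_Nu(t_0)\big|+\int_I\big|e^{i(t-\tau)\Delta}\cL P_Nu(\tau)\big|\,d\tau .
\]
We insert it in each factor and use Minkowski's inequality. Then \eqref{A1} with $\eta=0$, translated in time, and the embedding $B^0\hookrightarrow L^2$ give
\begin{equation}\label{low}
\|p\|_{L^1L^2}\lesssim T^\epsilon(N_2N_3)^\zeta a .
\end{equation}
For an integer $k>2s$, we next estimate $\|p(t)\|_{H^k}$ by the Leibniz rule. We put the first factor in $L^2$ and the other two in $L^\infty$, using
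$\|\nabla^mP_Nf\|_{L^\infty}\lesssim\|P_Nf\|_{H^{m+d}}\lesssim N^{m+d}\|P_Nf\|_{L^2}$. This yields
\begin{equation}\label{high}
\|p\|_{L^1H^k}\lesssim_kTN_1^k(N_2N_3)^da .
\end{equation}
Fix $k$ so large that $\nu:=s-\zeta-2sd/k>0$. H\"older's inequality between \eqref{low} and \eqref{high} gives
$\|p\|_{L^1H^{2s}}\lesssim T^\theta N_1^{2s}(N_2N_3)^{s-\nu}a$.
Using this for $N>N_1$ and \eqref{low} for $N\le N_1$, we obtain
\[
N^s\|P_Np\|_{L^1L^2}\lesssim T^\theta\min\Big\{\frac N{N_1},\frac{N_1}N\Big\}^{s}(N_2N_3)^{-\nu}\prod_{j=1}^3N_j^sa_{N_j}(u_j).
\]
Sum over $N_2$ and $N_3$ by the Cauchy--Schwarz inequality. The lemma then follows from Young's inequality $\ell^1*\ell^2\subset\ell^2$ in $N_1$ and $N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(ii)]
Let $\|f\|_{H^s}\le R$ and $t_0\in I$, and suppose that
\begin{equation}\label{small2}
48\,C_1T^\theta R^2\le1 .
\end{equation}
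Let $\Gamma v$ be the solution $u$ of $\cL u=|v|^2v$, $u(t_0)=f$. By \eqref{linear} and Lemma~\ref{lem:tri}, $\Gamma$ maps the closed ball of radius $2R$ in $\cS$ to itself, with Lipschitz constant at most $6C_1T^\theta(2R)^2\le\frac12$. Its fixed point $v$ belongs to $C(I;H^s)\subset L^3(I\times\D)$.

Since $|v|^2v\in L^1L^2$, the curve $e^{-it\Delta}v$ is absolutely continuous in $L^2$, and
\[
\frac d{dt}\|v\|_{L^2}^2=2\operatorname{Re}\Big(-i\int_\D|v|^4\,dx\Big)=0 .
\]
For $I=[-T,T]$, $t_0=0$ and $f=\phi_0$, the function $v$ is the required mild solution.
\end{proof}

\appendix

\section{Admissibility without complex conjugates}\label{app}

Suppose that \eqref{A1} and \eqref{A2} are assumed only for unconjugated factors. Section~\ref{sec:exist} is unaffected, since it uses only \eqref{A1} with $\eta=0$, applied to absolute values. We show that uniqueness persists too. For this variant we use the comparison with the strong flow from \cite{CHS,LZ} and the symplectic duality from \cite{LZ}.

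Let $\phi$ be a mild solution with $\|\phi(t)\|_{H^s}\le R$ for all $t$. Let $T\le 1$ satisfy \eqref{small2}, and let $I$ be a compact interval of length at most $2T$ on which $\phi$ is defined. For $\tau\in I$, let $v_\tau\in\cS$ be the solution from Section~\ref{sec:exist} with $v_\tau(\tau)=\phi(\tau)$. It satisfies $\|v_\tau\|_\cS\le2R$.

For $\sigma,\tau\in I$, the difference $w:=v_\sigma-v_\tau$ solves $\cL w=Aw$, where
\[
Az:=\big(|v_\sigma|^2+|v_\tau|^2\big)z+v_\sigma v_\tau\overline z .
\]
By Lemma~\ref{lem:tri}, $\|Az\|_\cZ\le\frac14\|z\|_\cS$. Hence, by \eqref{linear}, for $t\in I$ and $g\in H^s$ there is $z\in\cS$ with $\cL z=Az$, $z(t)=g$ and $\|z\|_\cS\le2\|g\|_{H^s}$. With $\langle f,g\rangle:=\int_\D f\overline g\,dx$, the time derivative of $\operatorname{Im}\langle w,z\rangle$ is
$\operatorname{Re}\langle w,Az\rangle-\operatorname{Re}\langle Aw,z\rangle=0$.
Taking the supremum over $\|g\|_{H^s}\le1$ gives $\|w(t)\|_{H^{-s}}\le2\|w(\sigma)\|_{H^{-s}}$. Since $w(\sigma)=\phi(\sigma)-v_\tau(\sigma)$, Duhamel's formula from time $\tau$ yields
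\begin{equation}\label{flow}
\|v_\sigma(t)-v_\tau(t)\|_{H^{-s}}\le2\,\Big|\int_\tau^\sigma\big\||\phi|^2\phi-|v_\tau|^2v_\tau\big\|_{H^{-s}}\,dt'\Big| .
\end{equation}

By \eqref{duhamel} and the embedding $L^{4/3}\hookrightarrow H^{-s}$, the solution $\phi$ is continuous in $H^{-s}$. By interpolation it is continuous in $H^{s'}$ for $d/4<s'<s$, and hence in $L^4$. The integrand in \eqref{flow} is therefore continuous, and it vanishes at $t'=\tau$. So the right side is $o(|\sigma-\tau|)$ as $\sigma\to\tau$. Thus $\tau\mapsto v_\tau(t)$ has derivative zero everywhere on $I$, and $\phi(t)=v_t(t)=v_\tau(t)$ for all $t,\tau\in I$. In particular, $\phi$ is determined on $I$ by its value at any one time. Finitely many such intervals cover the interval of existence, which proves uniqueness.

\begin{thebibliography}{99}

\bibitem{BIT} A.~V. Babin, A.~A. Ilyin, E.~S. Titi, \emph{On the regularization mechanism for the periodic Korteweg--de Vries equation}, Comm. Pure Appl. Math. \textbf{64} (2011), 591--648.

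\bibitem{BGT} N. Burq, P. G\'erard, N. Tzvetkov, \emph{Bilinear eigenfunction estimates and the nonlinear Schr\"odinger equation on surfaces}, Invent. Math. \textbf{159} (2005), 187--223.

\bibitem{CHPS} T. Chen, C. Hainzl, N. Pavlovi\'c, R. Seiringer, \emph{Unconditional uniqueness for the cubic Gross--Pitaevskii hierarchy via quantum de Finetti}, Comm. Pure Appl. Math. \textbf{68} (2015), 1845--1884.

\bibitem{CH} X. Chen, J. Holmer, \emph{The unconditional uniqueness for the energy-critical nonlinear Schr\"odinger equation on $\T^4$}, arXiv:2006.05915.

\bibitem{CHS} X. Chen, J. Holmer, S. Shen, \emph{Uniqueness of global weak solutions for the defocusing energy-critical NLS}, arXiv:2611.14175.

\bibitem{GKO} Z. Guo, S. Kwon, T. Oh, \emph{Poincar\'e--Dulac normal form reduction for unconditional well-posedness of the periodic cubic NLS}, Comm. Math. Phys. \textbf{322} (2013), 19--48.

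\bibitem{HS} S. Herr, V. Sohinger, \emph{Unconditional uniqueness results for the nonlinear Schr\"odinger equation}, arXiv:1804.10631.

\bibitem{Kato} T. Kato, \emph{On nonlinear Schr\"odinger equations. II. $H^s$-solutions and unconditional well-posedness}, J. Anal. Math. \textbf{67} (1995), 281--306; correction, \textbf{68} (1996), 305.

\bibitem{Kis} N. Kishimoto, \emph{Unconditional local well-posedness for periodic NLS}, arXiv:1912.12704.

\bibitem{KM} S. Klainerman, M. Machedon, \emph{On the uniqueness of solutions to the Gross--Pitaevskii hierarchy}, Comm. Math. Phys. \textbf{279} (2008), 169--185.

\bibitem{LZ} Y. Luo, J. Zheng, \emph{Unconditional uniqueness for the cubic nonlinear Schr\"odinger equation in $H^{1/2}(\T^3)$}, arXiv:2610.34733.

\end{thebibliography}

\end{document}
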